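# Black Hole Entropy from Interacting Punctures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coefficient $-3/2$ of the $\ln(\text{area})$ term in the horizon entropy has been derived for punctures that are independent except for the SU(2) singlet constraint. We let $p$ punctures interact through an arbitrary invariant few-body coupling, of any range and any finite strength. We prove that the constraint always lowers the logarithm of the state sum by at least $\frac32\ln p-O(1)$. It lowers it by exactly $\frac32\ln p+O(1)$ if and only if the unconstrained total spin is at most $\sqrt p$ with probability bounded away from zero. A finite spin susceptibility suffices, also in the sum over all spins and puncture numbers. At a mean-field critical point the coefficient becomes $-9/4$.

---

Canonical quantum gravity obtains the entropy of a black hole by counting the states of a punctured horizon [1]. A puncture of spin $j$ carries the area $8\pi\beta l_p^2\sqrt{j(j+1)}$, where $\beta$ is the Immirzi parameter. The horizon states are conformal blocks of the SU(2)$_k$ theory, and for spins $j_1,\dots,j_p$ their number is [2]

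$$
\mathcal N=\frac{2}{k+2}\sum_{n=1}^{k+1}\sin^2\theta_n\prod_{x=1}^p\frac{\sin\big((2j_x+1)\theta_n\big)}{\sin\theta_n},\qquad \theta_n=\frac{n\pi}{k+2}. \tag{1}
$$

We work throughout at large level, $k\ge\sum_xj_x$. Then $\mathcal N$ is the number of singlets in $\mathcal H=V_{j_1}\otimes\cdots\otimes V_{j_p}$.

Kaul and Majumdar evaluated (1) for spin one half [2]. Prompted by Dreyer's quasinormal mode argument [3], Kaul and Kalyana Rama [4] treated spin one, and noted that for any common spin $j$

$$
\mathcal N\simeq \text{const}\cdot(2j+1)^p\,p^{-3/2}. \tag{2}
$$

The Immirzi parameter thus depends on $j$, while the logarithmic term does not. The coefficient $-3/2$ was later recovered in the sum over all spins [5], and the role of the level has been examined [6]. Carlip has argued that the coefficient may be universal [7].

These counts give all singlets with the same spins the same weight. The punctures are then independent apart from one global constraint, and the calculations rest on the product of characters in (1). A horizon Hamiltonian, or correlations induced by the bulk, would destroy this product.

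Some related results are known for interacting systems. Kang, Lee and Ooguri derived the corresponding power law for conformal field theories at high temperature by an effective action argument [8]. In a study of entanglement in thermal spin systems, Zeng bounded the weight of a given total spin from above by a multiple of $p^{-3/2}$, using estimates on the twisted partition function [9]. Singlet-projected thermal states are also studied in [10]. For classical lattice Gibbs fields, Dobrushin and Tirozzi deduced the local limit theorem from the central limit theorem [11]. Here we prove upper and lower bounds, and a necessary and sufficient condition for the coefficient $-3/2$, at arbitrary finite coupling. We assume no geometry, no homogeneity and no decay of correlations.

Let the spins $j_x\ge\frac12$ satisfy

$$
\Lambda\equiv\sum_xj_x\in\mathbb Z,\qquad \sum_xj_x^2\le mp . \tag{3}
$$

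We weight the states by $e^{-K}$, where $K$ commutes with the action $U(u)$ of SU(2) on $\mathcal H$ and

$$
K=\sum_{1\le|X|\le r}K_X,\qquad \sum_{X\ni x}\|K_X\|\le g\quad\text{for every }x . \tag{4}
$$

Here $K_X$ is self-adjoint and acts on the set $X$ of punctures, and any inverse temperature is absorbed in $K$. The terms need not commute. The numbers $m$, $r\ge2$ and $g$ are arbitrary but fixed. Unless stated otherwise, the positive constants $c,C,\kappa$ depend only on them, and $p$ exceeds a threshold depending only on them.

Let $\mathbf J$ be the total spin and $\Pi_J$ the projector on spin $J$. Put

$$
Z=\operatorname{Tr}e^{-K},\qquad Z_0=\operatorname{Tr}\Pi_0e^{-K},\qquad \rho=\frac{e^{-K}}{Z},\qquad P_J=\operatorname{Tr}\rho\,\Pi_J,\qquad w_J=\frac{P_J}{(2J+1)^2}.
$$

For $K=0$ the horizon state sum $Z_0=P_0Z$ is just $\mathcal N$. We also define

$$
q=\sum_{J\le\sqrt p}P_J,\qquad \chi=\frac1p\operatorname{Tr}\rho\,\mathbf J^2 ,
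$$

and call $\chi$ the susceptibility. We shall prove that there is a $\kappa$ such that

$$
v_J\equiv\ln w_J+\frac{\kappa J(J+1)}{p}\quad\text{is nondecreasing and convex for }0\le J\le \frac p{12}, \tag{5}
$$

and that consequently

$$
c\,q^2\le p^{3/2}\,\frac{Z_0}{Z}\le C\,q,\qquad\qquad c\,e^{-C\chi}\le p^{3/2}\,\frac{Z_0}{Z}\le C . \tag{6}
$$

Property (5) is analogous to the Li–Yau inequality for the heat equation [12].

To prove (5), let $\mathcal K$ be the space of operators on $\mathcal H$, with the scalar product $\operatorname{Tr}Y^\dagger Y'$. Let $\xi_J$ be the spin $J$ character, and set

$$
\Omega=\rho^{1/2},\qquad \Omega_u=U(u)\Omega=\Omega U(u),\qquad \Psi_J=\int du\;\xi_J(u)\,\Omega_u=\frac{\Pi_J\Omega}{2J+1}.
$$

The $\Psi_J$ are orthogonal and $\|\Psi_J\|^2=w_J$. By (3), $\max j_x\le\sqrt{mp}$ is much smaller than $\Lambda\ge p/2$. Hence every integer spin $0\le J\le\Lambda$ occurs in $\mathcal H$, and these $w_J$ are positive.

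We shall construct a linear operator $W$ on $\mathcal K$ which acts on the $\Psi_J$ like fusion with spin one,

$$
W\Psi_0=\Psi_1,\qquad W\Psi_J=\Psi_{J-1}+\Psi_J+\Psi_{J+1}\quad(1\le J\le p/12), \tag{7}
$$

and which nearly commutes with its adjoint,

$$
\|[W,W^\dagger]\|\le 4\kappa/p . \tag{8}
$$

These two properties imply (5). For $1\le J\le p/12-1$, equation (7) gives $\|W\Psi_J\|^2=w_{J-1}+w_J+w_{J+1}$. Bessel's inequality gives

$$
\|W^\dagger\Psi_J\|^2\ge\sum_{I=J-1}^{J+1}\frac{|\langle W\Psi_I,\Psi_J\rangle|^2}{w_I}=\frac{w_J^2}{w_{J-1}}+w_J+\frac{w_J^2}{w_{J+1}} .
$$

Similarly, $\|W\Psi_0\|^2=w_1$ and $\|W^\dagger\Psi_0\|^2\ge w_0^2/w_1$. By (8), $\|W^\dagger\Psi_J\|^2-\|W\Psi_J\|^2\le4\kappa w_J/p$. Writing $s_J=\ln(w_{J+1}/w_J)$ and $s_{-1}=0$, we obtain in all cases

$$
\sinh s_{J-1}-\sinh s_J\le 2\kappa/p .
$$

The derivative of $\sinh$ is at least one, so $s_J\ge s_{J-1}-2\kappa/p$. Thus $s_J+2\kappa(J+1)/p$ is nondecreasing and vanishes at $J=-1$. For $J\ge0$ this quantity equals $v_{J+1}-v_J$, which is (5).

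We now construct $W$, starting from a set of local vector operators. Group the punctures into pairs of equal spin, leaving at most one unpaired puncture for each value of the spin. Call the pairs and the unpaired punctures cells. For a cell $b$, let $j_b$ be the spin of its members and $\mathbf S_b$ their total spin.

Introduce an auxiliary spin one space $\mathbb C^3$, with real orthonormal basis $e_a$, generators $\mathbf L$ and rotation matrices $R(u)$. A pair has the state space $\mathcal H_b=\bigoplus_{l=0}^{2j_b}V_l$. On $\mathbb C^3\otimes\mathcal H_b$ consider the invariant operator

$$
Q_b=2j_b-\mathbf L\cdot\mathbf S_b .
$$

On $V_1\otimes V_l$ the eigenvalues of $\mathbf L\cdot\mathbf S_b$ are among $l$, $-1$ and $-l-1$. Hence $0\le Q_b\le6j_b$, and $Q_b$ vanishes on the component of spin $2j_b+1$.

The complement of that component contains only the spins $0,\dots,2j_b$, each at most three times. It therefore has an equivariant isometric embedding into $\mathcal H_b\oplus\mathcal H_b\oplus\mathcal H_b$. Composing $Q_b^{1/2}$ with this embedding gives three intertwiners $O_{bi}:\mathbb C^3\otimes\mathcal H_b\to\mathcal H_b$. The operators $O_{bi}^a\psi=O_{bi}(e_a\otimes\psi)$ obey

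$$
\sum_{i=1}^3O_{bi}^{e\dagger}O_{bi}^a=(Q_b)^{ea},\qquad U^\dagger O_{bi}^aU=\sum_dR_{ad}\,O_{bi}^d,\qquad \|O_{bi}^a\|^2\le6j_b . \tag{9}
$$

Suppose there are $\nu$ unpaired punctures, and let $\ell$ be the sum of their spins. These spins are distinct, so $\nu^3/12\le mp$ and $\ell\le\sqrt{\nu mp}=O(p^{2/3})$. Put $\hat J=\sum_JJ\,\Pi_J$. Using $\mathbf L\cdot\mathbf J\le\hat J$, and $\mathbf L\cdot\mathbf S_b\ge-3j_b$ for an unpaired cell, we find

$$
\sum_{\text{pairs}}Q_b\ \ge\ \Lambda-4\ell-\hat J\ \ge\ \frac{3p}8-\hat J . \tag{10}
$$

Next we need to move these operators through $\Omega$. Conjugation by $\Omega$ does not preserve locality at strong coupling, so we first average over a short real time. Gaussian filters are used for a similar purpose in quantum Gibbs sampling [13]. Let $\tau_t(O)=e^{itK}Oe^{-itK}$ and $f(t)=(2\pi\epsilon^2)^{-1/2}e^{-t^2/2\epsilon^2}$, and define

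$$
\bar O=\int dt\,f(t)\,\tau_t(O),\qquad \tilde O=\int dt\,f(t+\tfrac i2)\,\tau_t(O).
$$

Between eigenvalues $\lambda$ and $\lambda'$ of $K$, the matrix elements of $\tilde O$ are $e^{(\lambda-\lambda')/2}$ times those of $\bar O$, as a shift of the contour shows. Therefore

$$
\bar O\,\Omega=\Omega\,\tilde O . \tag{11}
$$

We note that $|f(t+\frac i2)|=e^{1/8\epsilon^2}f(t)$. Since $K$ is invariant, $\bar O_{bi}^a$ and $\tilde O_{bi}^a$ still transform as in (9). Define the following operators on $\mathcal K$:

$$
Q^{ea}\,Y=\sum_{b,i}\bar O_{bi}^{e\dagger}\,\bar O_{bi}^a\,Y,\qquad T^{ed}\,Y=\sum_{b,i}\bar O_{bi}^{e\dagger}\;Y\;\tilde O_{bi}^d .
$$

Operators on $\mathcal H$, such as $\mathbf J$, will act on $\mathcal K$ by left multiplication.

For $O$ supported on a pair, $\|[K,O]\|\le4g\|O\|$, and so $\|\bar O-O\|\le4g\epsilon\|O\|$. By (9), the self-adjoint matrix $Q=(Q^{ea})$ differs from $\sum Q_b$ in norm by at most a numerical constant times $g\epsilon\sqrt m\,p$. We fix $\epsilon$, independently of $p$, so that this is at most $p/8$. Then (10) gives $Q\ge p/4-\hat J$.

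The spectrum of $\mathbf J^2/p^2$ lies in $[0,2m]$. Choose a smooth function $\eta$ of compact support with $\eta=0$ on $[0,\frac1{100}]$ and $\eta(y)\ge\sqrt y-\frac18$ on $[0,2m]$. Setting $N=p\,\eta(\mathbf J^2/p^2)$, we have $Q+N\ge p/8$. We may therefore define

$$
G=(Q+N)^{-1},\qquad \|G\|\le 8/p,\qquad W=\sum_{a,e}G^{ae}\,T^{ea}. \tag{12}
$$

To verify (7), multiply (11) on the right by $U(u)$. This gives $\bar O^a_{bi}\Omega_u=\sum_dR_{ad}(u)\,\Omega_u\tilde O^d_{bi}$. Since $R$ is orthogonal,

$$
\sum_aR_{ad}(u)\,\bar O_{bi}^a\,\Omega_u=\Omega_u\,\tilde O_{bi}^d .
$$

Multiply on the left by $\bar O_{bi}^{e\dagger}$, sum over $b$ and $i$, and integrate against $\xi_J$. The result is

$$
\sum_aQ^{ea}\,\Phi_J^{ad}=T^{ed}\,\Psi_J,\qquad \Phi_J^{ad}=\int du\;\xi_J(u)\,R_{ad}(u)\,\Omega_u .
$$

By Schur orthogonality, $\Pi_I\Phi_J^{ad}=0$ for $I>J+1$. Hence $N\Phi_J^{ad}=0$ when $J\le p/12$, and we may replace $Q$ by $Q+N$. Inverting gives $\Phi_J^{ad}=\sum_eG^{ae}T^{ed}\Psi_J$. Taking the trace over $a=d$,

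$$
W\Psi_J=\int du\;\xi_J(u)\,\xi_1(u)\,\Omega_u ,
$$

and the Clebsch–Gordan series yields (7).

For (8) we need a summed form of the Lieb–Robinson bound [14], whose short derivation we include. Let $\gamma(X,b,t)$ be the supremum of $\|[\tau_t(O),O']\|$ over operators of norm at most one, with $O$ supported on $X$ and $O'$ on the cell $b$. Let $K'$ be the sum of the terms of $K$ that meet $X$. The Jacobi identity gives

$$
\frac d{dt}[\tau_t(O),O']=i\big[\tau_t(K'),[\tau_t(O),O']\big]-i\big[\tau_t(O),[\tau_t(K'),O']\big].
$$

The first term generates a unitary conjugation and preserves the norm. Thus, for $t\ge0$,

$$
\gamma(X,b,t)\le\gamma(X,b,0)+2\sum_{X'\cap X\ne\emptyset}\|K_{X'}\|\int_0^tds\;\gamma(X',b,s),
$$

and likewise for $t<0$. The function $D(t)=\max_{|X|\le r}\sum_b\gamma(X,b,t)$ therefore satisfies $D(t)\le2r+2rg\,\big|\int_0^tD\big|$. By Gronwall's lemma, $D(t)\le2r\,e^{2rg|t|}$. It follows that the symmetric matrix

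$$
\Gamma_{bb'}=\iint dt\,ds\;f(t)f(s)\,\gamma(b,b',t-s)
$$

has row sums at most $C$.

Now let $\mathsf A$ and $\mathsf B$ be any two of $Q^{ea}$, $T^{ed}$, $J^a$ and their adjoints. Since $J^a$ commutes with $K$, it equals $\sum_b\bar S_b^a$. So each of these operators is a sum over cells of terms of norm at most $Cj_b$. Each term is built from at most two left or right multiplications by time-averaged operators of that cell, with kernels bounded by $Cf$. Left and right multiplications commute. The Leibniz rule and (3) then give $\|\mathsf A\|\le Cp$ and

$$
\|[\mathsf A,\mathsf B]\|\le C\sum_{b,b'}j_bj_{b'}\Gamma_{bb'}\le C\sum_{b,b'}\tfrac12(j_b^2+j_{b'}^2)\,\Gamma_{bb'}\le Cp . \tag{13}
$$

Thus $Q^{ea}/p$, $T^{ed}/p$, $J^a/p$ and their adjoints form a bounded family whose mutual commutators are $O(1/p)$. This property survives the inclusion of $N/p$. Indeed, for self-adjoint $\mathsf A$, the representation $\eta(\mathsf A)=\int dt\,\hat\eta(t)e^{it\mathsf A}$ gives

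$$
\|[\eta(\mathsf A),\mathsf B]\|\le\|[\mathsf A,\mathsf B]\|\int dt\,|t\,\hat\eta(t)| .
$$

It also survives the inclusion of the entries of $pG$. For this we use $\|pG\|\le8$ and

$$
[G,\mathsf B]=-G\,[Q+N,\mathsf B]\,G ,
$$

first with $\mathsf B$ in the family already obtained, and then with $\mathsf B$ an entry of $pG$. By (12), $W$ and $W^\dagger$ are each a sum of nine products of two members of the enlarged family. This proves (8), and with it (5).

We turn to the bounds (6). Let $1\le n\le p/36$ and $q_n=\sum_{J\le n}P_J$. We have $n^3\le\sum_{J\le n}(2J+1)^2\le10n^3$. The monotonicity of $v_J$ then gives

$$
n^3P_0\,e^{-2\kappa n^2/p}\le q_n\le10\,n^3e^{v_n},\qquad 1\ge\sum_{J=2n}^{3n}P_J\ge16\,n^3\,e^{v_{2n}-12\kappa n^2/p}. \tag{14}
$$

Convexity gives $P_0=e^{v_0}\ge e^{2v_n-v_{2n}}$. Combining these inequalities,

$$
\tfrac17\,e^{-12\kappa n^2/p}\,q_n^2\ \le\ n^3P_0\ \le\ e^{2\kappa n^2/p}\,q_n . \tag{15}
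$$

The choice $n=\lfloor\sqrt p\rfloor$ gives the first pair of inequalities in (6). As $q\le1$, it also gives the upper bound in the second pair.

For the remaining bound take $n=\lceil\sqrt{2(1+\chi)p}\,\rceil$, so that $q_n\ge\frac12$ by Markov's inequality. If $n\le p/36$, the bound follows from (15). Otherwise $\chi\ge cp$, and it follows from the crude estimate

$$
P_0\ge \frac{e^{-2\|K\|}}{\dim\mathcal H}\ge e^{-2(g+\sqrt m)p}.
$$

This completes the proof of (6).

By (3), the horizon area $A_H$ is bounded above and below by constant multiples of $\beta l_p^2\,p$. For fixed $\beta$ we conclude that

$$
\ln Z_0=\ln Z-\frac32\,\ln\!\Big(\frac{A_H}{4l_p^2}\Big)+O(1) \tag{16}
$$

holds if and only if $q$ stays bounded away from zero. In particular it holds whenever $\chi$ stays bounded. With "$\le$" in place of "$=$", it holds for every interaction of the form (4).

Suppose that all spins equal $j$, that $\chi$ is bounded, and that the unconstrained system is extensive, $\ln Z=sp+O(1)$ with $s>0$. Then (16) is the entropy formula of [2,4] with $\beta=s/\big(2\pi\sqrt{j(j+1)}\big)$. The interaction changes the Immirzi parameter and leaves the logarithm alone.

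The constant term can also be found. Suppose $P_0\ge c'p^{-3/2}$ for some fixed $c'>0$, and let $n=\lfloor\sqrt p\rfloor$. By (14), $v_{2n}-v_0=O(1)$. By (5), $0\le v_J-v_0\le(J/2n)(v_{2n}-v_0)$ for $J\le n$. Hence

$$
P_J=(2J+1)^2P_0\,\big[1+O(J/\sqrt p)\big],\qquad J\le\sqrt p . \tag{17}
$$

Assume now only that $J^3/\sqrt p$ converges in law to a centred Gaussian of variance $\sigma^2>0$. Given $J$, the component $J^3$ is uniformly distributed on $-J,\dots,J$. So $J/\sqrt p$ is tight, and (15) supplies the lower bound needed for (17).

Any limit $y$ of $J/\sqrt p$ obeys $\langle\sin(ty)/ty\rangle=e^{-\sigma^2t^2/2}$. Multiplying by $t$ and differentiating determines $\langle\cos ty\rangle$, so the limit is unique. It is the Maxwell law, with density $\sqrt{2/\pi}\,\sigma^{-3}y^2e^{-y^2/2\sigma^2}$. Summing (17) over $J\le\delta\sqrt p$, and letting first $p\to\infty$ and then $\delta\to0$, we obtain

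$$
Z_0=\frac{Z}{2\sqrt{2\pi}\,\sigma^3\,p^{3/2}}\,\big[1+o(1)\big]. \tag{18}
$$

For $K=0$ and a common spin $j$ we have $\sigma^2=j(j+1)/3$, and (18) reduces to (2).

Several comments complete the discussion. The first concerns the hypothesis on $\chi$. For bounded spins $j_x\le j_*$, it holds for every interaction (4) with

$$
r\,(2e)^r(e^g-1)\le 1/e .
$$

To see this, take complex $z$ with $|z|\le1/j_*$. The normalised functional $\operatorname{Tr}(e^{zJ^3}\,\cdot\,)/\operatorname{Tr}e^{zJ^3}$ is a product of one-puncture functionals, each of norm at most $1/\cos1<2$. Its value on $e^{-K}$, expanded in powers of $K$, is a polymer partition function. The polymers $\pi$ are connected families of sets $X$, and two of them are compatible if their supports are disjoint. With $|\pi|$ the size of the support, the weights satisfy

$$
|\zeta(\pi)|\,e^{|\pi|}\le\prod_{X\in\pi}t_X,\qquad t_X=(2e)^r\big(e^{\|K_X\|}-1\big),\qquad \sum_{X\ni x}t_X\le\frac1{er}.
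$$

Bound the sum over polymers by a sum over spanning trees. For a given root, whose own weight is omitted, the trees of depth at most $n$ contribute at most $y_n$, where $y_0=1$ and $y_{n+1}=e^{y_n/e}\le e$. So the sum of $|\zeta(\pi)|e^{|\pi|}$ over polymers covering any given puncture is at most $1$. This is the Kotecký–Preiss condition [15], under which a polymer partition function does not vanish.

Thus $\ln\operatorname{Tr}\rho\,e^{zJ^3}$ is analytic in the disc, vanishes at $z=0$, and has real part at most $p$. By the Borel–Carathéodory inequality, every cumulant of $J^3$ is $O(p)$. Hence $\chi$ is bounded and the central limit theorem holds. The variance cannot degenerate, since (6) and (17) give $\chi\ge c$. So (18) holds with $\sigma^2=\chi/3$.

Weak coupling is not necessary. Take the antiferromagnet $K=\lambda\sum_{\langle xy\rangle}\mathbf S_x\cdot\mathbf S_y$ on an even periodic square lattice. The Dyson–Lieb–Simon bound on the Duhamel function [16], at zero wave number, gives $\chi\le\text{const}/\lambda$. So (16) holds there for every spin and every $\lambda>0$.

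Some hypothesis is nevertheless needed. Take an even number of spin one half punctures and $K=-\lambda\mathbf J^2/p$, which is a two-body interaction up to a constant. Spin $J$ occurs

$$
\frac{(2J+1)\,p!}{(p/2-J)!\,(p/2+J+1)!}
$$

times, and therefore

$$
\ln\frac{w_J}{w_{J-1}}=\frac{2\lambda J}{p}-2\operatorname{artanh}\frac{2J}{p+2}.
$$

For $\lambda<2$ the $w_J$ decay like a Gaussian of width of order $\sqrt p$, and (16) holds. At $\lambda=2$ the linear terms cancel up to $O(J/p^2)$. Then $\ln(w_0/w_J)$ is comparable to $J^4/p^3$ up to a bounded error, and $1/P_0=\sum_J(2J+1)^2w_J/w_0$ is of order $p^{9/4}$. The coefficient is now $-9/4$. For $\lambda>2$, $P_0$ is exponentially small in $p$ while $\chi=O(p)$. So the exponential dependence on $\chi$ in (6) cannot be improved.

The correction (16) also appears in the von Neumann entropy. Write $K=\lambda H$ and $E=\operatorname{Tr}\rho H$. Let $S(E)$ be the largest entropy of a density matrix with mean energy $E$, and let $S_0(E)$ be the largest among those supported on singlets. Put

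$$
F(\lambda')=\ln Z(\lambda')+\lambda'E,\qquad F_0(\lambda')=F(\lambda')+\ln P_0(\lambda').
$$

The Gibbs variational principle gives $S(E)=F(\lambda)$ and $S_0(E)\le F_0(\lambda)$. So $S_0\le S-\frac32\ln p+C$ always.

Suppose that, uniformly on a fixed interval around $\lambda$, $\chi$ is bounded and the variance of $H$ tends to infinity. Then $F_0=F-\frac32\ln p+O(1)$ on the interval, and $F-F(\lambda)$ tends to infinity at its ends. So $F_0$ has an interior minimum. The singlet Gibbs state at that minimum has mean energy $E$ and entropy equal to the minimum value. Hence $S_0=S-\frac32\ln p+O(1)$.

Finally, the result extends to the ensemble of [5], in which the spins and their number are summed over. Suppose an invariant interaction (4) is given for every finite sequence of spins. Suppose also that inserting a puncture anywhere changes $K$ by an operator of norm at most $g$. Inserting spin $j$ then multiplies $Z$ by a factor between $(2j+1)e^{-g}$ and $(2j+1)e^{g}$.

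Let $a(j)=\sqrt{j(j+1)}$. Let $\mathcal Z(A)$ and $\mathcal Z_0(A)$ be the sums of $Z$ and $Z_0$ over all sequences with $\sum_xa(j_x)\le A$. Give each sequence the probability $Z/\mathcal Z(A)$, and let $\bar\chi$ be the mean of $\chi$. Then, for large $A$ and with constants depending only on $r$ and $g$,

$$
c\,e^{-C\bar\chi}A^{-3/2}\le\frac{\mathcal Z_0(A)}{\mathcal Z(A)}\le C\,A^{-3/2}. \tag{19}
$$

To prove this we show that (3) holds often enough. Fix $j_0$ with $(2j_0+1)e^{-g}\ge2$. Appending $\lfloor A/2a(j_0)\rfloor$ punctures of spin $j_0$ is injective, and each of them at least doubles the weight. So sequences of area at most $A/2$ have exponentially small probability.

Next prescribe spins $l_1,\dots,l_n$ at $n$ given positions, and replace each by a string of $\lfloor a(l_i)/a(j_0)\rfloor$ punctures of spin $j_0$. This map is injective and does not increase the area. Comparing weights shows that the prescribed event has probability at most $\prod_iCe^{-2cl_i}$.

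Put $t=c/\sqrt A$. Let $\phi(l)=e^{tl^2}-1\le t\,l^2e^{cl}$ for $l\le\sqrt A$, and $\phi(l)=0$ otherwise. There are at most $2A$ positions, so expanding the product gives

$$
\Big\langle\prod_x\big(1+\phi(j_x)\big)\Big\rangle\le\Big(1+\sum_lCe^{-2cl}\phi(l)\Big)^{2A}\le e^{C'tA}.
$$

A spin larger than $\sqrt A$ occurs with probability $O(Ae^{-2c\sqrt A})$. By Markov's inequality, $\sum_xj_x^2\le(C'+1)A$ except with probability $O(e^{-c\sqrt A})$. When this bound holds and the area exceeds $A/2$, the Cauchy–Schwarz inequality shows that $p$ is of order $A$. The second condition in (3) then holds with a fixed $m$. Sequences with half-integer $\Lambda$ have $Z_0=0$, so (6) gives the upper bound in (19).

For the lower bound, lower the first spin by $\frac12$, deleting the puncture if its spin is $\frac12$. This changes the parity of $2\Lambda$ and decreases the area. The map is at most two-to-one, and it multiplies the weight by at least $e^{-2g}/2$. Hence $\Lambda$ is an integer with probability at least $1/(1+4e^{2g})$. So (3) holds, with $p$ of order $A$, on an event of probability bounded below. The conditional mean of $\chi$ on that event is at most $C\bar\chi$. The lower bound in (19) now follows from (6) and Jensen's inequality.

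These results determine the contribution of the gauge constraint at large level. A strongly correlated horizon may have further logarithms in $\ln Z$ itself, which we have not evaluated. Nor have we shown that $\chi$ is bounded for every short-range interaction on a two-dimensional horizon, although the recent proofs of exponential decay at all temperatures in the classical Heisenberg model [17] make this plausible. Wherever $\chi$ is bounded, the constraint contributes exactly $-\frac32\ln(\text{area})$, whatever the spins and however strong the coupling between them.
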